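\documentclass[twocolumn,nofootinbib,prd]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Where post-Newtonian and exact waveforms meet:
the missing terms from 2.5PN order onwards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Comparisons of post-Newtonian (PN) and numerical-relativity (NR) waveforms
now use all modes at null infinity, with amplitudes that are regarded as
complete through 3.5PN order. We show that these amplitudes are incomplete
from 2.5PN order. Each wave is delayed, by an amount that depends on its
direction, by the field of the radiation emitted before it. The effect is
formally of 5PN order, but it accumulates over the whole inspiral. It is the
PN form of the ``memory distortion'' found in second-order self-force theory.
We derive it for nonspinning quasi-circular binaries of any mass ratio, with
an error of 5PN order, and compute the missing terms in every mode through
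3.5PN order (4PN for even $m$). Without them the relative error in $\Psi_4$
over a long inspiral is at least $0.009\,\nu x^{5/2}$ to leading order, for
any phase alignment and any choice of asymptotic frame. With them the error
in the mode amplitudes is of order $x^4$. For equal masses at
$M\omega=0.1$ the phases of the $(3,2)$ and $(4,2)$ modes move by about 0.02
and 0.05 radians. The $(2,2)$ amplitude, as a function of its own frequency,
is unchanged through 4.5PN order, and we find its shift at 5PN order.
\end{abstract}

\maketitle

\section{Introduction}

Models of the gravitational waves from black-hole binaries join a
post-Newtonian (PN) inspiral to a numerical-relativity (NR) merger. They
rely on the two descriptions agreeing, to the stated PN order, wherever both
apply.

After the first comparisons \cite{BCP,Baker}, Hannam, Husa, Gonz\'alez,
Sperhake and Br\"ugmann \cite{Hannam} tested this for the $(2,2)$ mode of
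$\Psi_4$ from an equal-mass binary, at wave frequencies
$0.0455\le M\omega\le0.1$. With a suitable alignment the 3.5PN phase agreed
with NR to within their uncertainty of 0.25 radians. The restricted amplitude
was 6\% too large, while the 2.5PN amplitude of Ref.~\cite{Arun} agreed with
NR at the lowest frequencies. Boyle {\it et al.} \cite{Boyle} confirmed this
with a longer simulation.

Both sides have since advanced. The oscillatory PN modes have been computed
to 3PN \cite{Kidder,BFIS} and 3.5PN order \cite{Henry}, the $(2,2)$ mode to
4PN order, and the phase to 4.5PN order \cite{BFHLT}. The memory modes are
known to 3.5PN order \cite{Favata,Cunningham}. NR waveforms can be computed at
null infinity and mapped to the Bondi--Metzner--Sachs (BMS) frame of PN theory
\cite{Mitman,Sun24}. A recent comparison \cite{Sun26} fits all modes with
$\ell\le8$ in that frame, and takes the PN waveform to be complete through
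3.5PN order.

In a separate development, Cunningham {\it et al.} \cite{Cunningham} found
that memory couples to the oscillatory waves at second order in a small mass
ratio, and called this memory distortion. Spiers, Pound and Moxon
\cite{Spiers} showed that it is the action of a slowly evolving
supertranslation. The mechanism studied below is theirs. We know of no earlier
calculation of it in PN theory or for comparable masses, and it is absent from
the published modes \cite{Arun,Kidder,BFIS,Henry,BFHLT}.

In this work we derive the effect for any mass ratio, in the harmonic
coordinates used for those modes. We find that the waves predicted by the
standard calculation arrive later by
\begin{equation}
\alpha=\frac{M\nu x}{2880}\left(5\cos^4\theta+510\cos^2\theta-171\right)
\label{eq:intro}
\end{equation}
at leading order, apart from a delay common to all directions. Here $\nu$ is
the symmetric mass ratio, $x$ is the PN parameter, and $\theta$ is measured
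from the orbital axis. This changes the waveform at 2.5PN order, and no fixed
BMS transformation undoes the change. The published waveform therefore agrees
with the exact one only through 2PN order. We give the terms that extend the
agreement to 3.5PN order, and a formula that supplies all such terms through
4.5PN order.

Our results are analytic, and we have not tested them against simulations.
The new terms are small in the total signal. They are of the order of a few
percent in several subdominant modes, and they leave intact the $(2,2)$
comparisons of Refs.~\cite{Hannam,Boyle}.

Section~\ref{sec:methods} sets out our conventions and method, and
Section~\ref{sec:pn} describes the standard waveform. In
Section~\ref{sec:delay} we derive the delay, estimate the neglected terms,
check the result and compute the modes. Section~\ref{sec:comparison} compares
the corrected and standard waveforms.

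\section{Methods and waveforms}
\label{sec:methods}

We set $G=c=1$, $M=m_1+m_2$, $\nu=m_1m_2/M^2$ and $\delta=(m_1-m_2)/M$. Let
$U$ be retarded time in the Bondi frame in which the shear and the momentum
vanish in the remote past. We call this the past frame; it is the PN BMS
frame of Ref.~\cite{Mitman}. As in Ref.~\cite{Henry}, the strain at distance
$R$ is
\begin{equation}
h_+-ih_\times=\frac{8M\nu x}{R}\sqrt{\frac{\pi}{5}}
\sum_{\ell,m}H_{\ell m}\,e^{-im\psi}\,{}_{-2}Y_{\ell m},
\label{eq:modes}
\end{equation}
with $\Omega=\dot\psi$ and $x=(M\Omega)^{2/3}$. The frequency of the dominant
mode is $\omega=2\Omega$. A term $x^n$ in $H_{\ell m}$ is of $n$PN order. We
write $z=\cos\theta$. Since $\Psi_4$ is the second time derivative of the
strain, a slowly varying relative correction to an oscillatory mode applies to
both.

The problem has two time scales, $\lambda=1/\Omega$ and the time to
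coalescence $\tau=5M/(256\nu x^4)$. With $\epsilon=\nu x^{5/2}$, the
luminosity $F$ obeys, at leading order,
\begin{gather}
F=\tfrac{32}{5}\epsilon^2,\qquad \Omega\tau=\frac{5}{256\,\epsilon},
\nonumber\\
F(U-T)=F(U)\,(1+T/\tau)^{-5/4}.
\label{eq:scales}
\end{gather}
The energy radiated so far is $4F\tau=M\nu x/2$. Thus $F$ is of 5PN order,
while $F\Omega\tau$ is of 2.5PN order. We write $L=\ln(\Omega\tau)$.

We make the usual assumptions of PN inspiral calculations. There is no
incoming radiation, the binary has spiralled in from a very large separation,
and the metric has an asymptotic expansion whose terms are periodic in $\psi$
and otherwise vary on the scale $\tau$. We split the metric into its orbital
average and an oscillating part. Our error terms are orders in this expansion;
we do not prove an existence theorem for the underlying spacetime.

\section{Post-Newtonian waveforms}
\label{sec:pn}

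The PN modes are computed by expanding the exterior metric in products of the
multipole moments of the source \cite{LRR}. Products with the mass give the
tails. Products of two moments with $\ell\ge2$ begin at 2.5PN order. Products
of three begin at order $G^2/c^{10}$, or 5PN, and are dropped. By the
\emph{standard waveform} $h^{\rm std}$ we mean the sum of all terms whose
order in $1/c$ is at most 4.5PN, with the mass and angular momentum in the
products given their current values. The published modes are truncations of
it.

Counting powers of $1/c$ is reliable when an integral over the past is of
order $\lambda$ times its integrand. If the integrand does not oscillate, the
integral is larger by $\Omega\tau\sim1/\epsilon$. This is why the memory
\cite{Christodoulou,BD92,Thorne}, formally of 2.5PN order, appears in the
$m=0$ modes at Newtonian order \cite{WW,Favata}.

Blanchet and Damour \cite{BD92} classified the integrals over the past at
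quadratic order (see also Sec.~2.1 of Ref.~\cite{BCFOS}). The $1/r^2$ part of
the nonlinear source produces the tails, and the field of an outgoing null
fluid that carries the wave energy. The gauge condition adds the losses of
energy, momentum, angular momentum and center-of-mass position. All other
quadratic terms are instantaneous. For a circular orbit the momentum and
center-of-mass fluxes average to zero. The losses of energy and angular
momentum are already in $h^{\rm std}$. What remains is the field of the null
fluid, whose action on the waves is a product of three moments.

To list the input that we need, write $H_{\ell m}=N_{\ell m}\hat H_{\ell m}$,
where $N_{\ell m}$ is the constant outside the square bracket in Eq.~(3.4) of
Ref.~\cite{Henry}. In particular
\begin{gather}
N_{21}=\tfrac{i}{3}\delta,\qquad N_{22}=1,\nonumber\\
N_{33}=-\tfrac{3i}{4}\sqrt{\tfrac{15}{14}}\,\delta,\qquad
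N_{44}=-\tfrac89\sqrt{\tfrac57}.
\label{eq:N}
\end{gather}
It is enough to consider $m>0$, because
$H_{\ell,-m}=(-1)^\ell H^*_{\ell m}$. Let $\ell_0=\max(2,m)$ and
$\ell_1=\min(2,m)$. Up to a factor independent of $\ell$, the harmonic
${}_{-2}Y_{\ell m}$ equals $n_{\ell m}J_{\ell m}(z)$, where
\begin{align}
J_{\ell m}&=P^{(|m-2|,\,m+2)}_{\ell-\ell_0},\nonumber\\
n_{\ell m}^2&=(2\ell+1)\,
\frac{(\ell+\ell_0)!\,(\ell-\ell_0)!}{(\ell+\ell_1)!\,(\ell-\ell_1)!},
\end{align}
and $P_n^{(a,b)}$ is a Jacobi polynomial. The $m$th harmonic of the waveform
is therefore proportional to
\begin{equation}
p_m(z)=\sum_\ell B_{\ell m}\hat H_{\ell m}J_{\ell m}(z),\quad
B_{\ell m}=\frac{n_{\ell m}N_{\ell m}}{n_{\ell_0m}N_{\ell_0m}}.
\label{eq:pm}
\end{equation}
The rational numbers $B_{\ell m}$ are listed in Tables~\ref{tab:two}
and~\ref{tab:other}. With Eq.~(\ref{eq:N}) they fix every $N_{\ell m}$ that
we use. The published modes give
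\begin{align}
p_1&=\tfrac{3}{16}(5+z)\,x^{1/2}+O(x^{3/2}),\nonumber\\
p_2&=1+\left[-\tfrac{19}{6}+\tfrac23z+\tfrac13z^2
 +\nu\left(\tfrac{19}{6}-2z-z^2\right)\right]x\nonumber\\
&\quad+2\pi x^{3/2}+O(x^2),\nonumber\\
p_3&=x^{1/2}+O(x^{3/2}),\nonumber\\
p_4&=(1-3\nu)\,x+O(x^2).
\label{eq:p}
\end{align}
For $m\ge5$, $p_m=O(x^{(m-2)/2})$.

\section{Corrected waveforms: accuracy and consistency}
\label{sec:delay}

\subsection{The field of the earlier radiation}

In harmonic coordinates write $g_{\mu\nu}=\eta_{\mu\nu}+\gamma_{\mu\nu}$,
$u=t-r$ and $k^\mu=(1,\mathbf n)$. For $r\gg\lambda$ the averaged source is
$T^{\mu\nu}=f\,k^\mu k^\nu/r^2$ \cite{Isaacson}. Here $f(u,\mathbf n)$ is the
averaged luminosity per solid angle, with all its PN corrections. It is
axisymmetric and even in $z$, so
\begin{equation}
\oint f\,\mathbf n\,d^2n=0.
\label{eq:nomom}
\end{equation}

In the retarded integral $4\int T^{\mu\nu}d^3x'/|\mathbf x-\mathbf x'|$ we
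hold $\mathbf n'$ fixed and replace $r'$ by the emission time
$u'=t-r'-|\mathbf x-\mathbf x'|$. The Jacobian is
$|du'/dr'|=(t-u'-\mathbf n'\!\cdot\mathbf x)/|\mathbf x-\mathbf x'|$. With
$T=u-u'$ and $w=1-\mathbf n\cdot\mathbf n'$, the field is
\begin{equation}
K^{\mu\nu}=4\int_0^\infty\!dT\oint d^2n'\,
\frac{f(u-T,\mathbf n')\,k'^\mu k'^\nu}{T+rw}.
\label{eq:K}
\end{equation}
It is traceless, and its divergence is $4F\delta^\mu_0/r$. The divergence is
cancelled by that of the Coulomb field of the Bondi mass $M_B(u)$, because
$\dot M_B=-F$. The averaged metric is thus
\begin{equation}
\bar\gamma_{\mu\nu}=\frac{2M_B(u)}{r}\,\delta_{\mu\nu}+K_{\mu\nu}+\cdots.
\label{eq:slow}
\end{equation}
The dots contain the stationary field of the current multipole moments, which
the standard calculation includes, and a remainder estimated below.

Now $\oint d^2n'/(T+rw)=(2\pi/r)\ln(1+2r/T)$. Together with
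Eq.~(\ref{eq:scales}) this gives
\begin{equation}
K=\begin{cases}O\big(F\ln(\tau/r)\big),& r\ll\tau,\\
O\big((F\tau/r)\ln(r/\tau)\big),& r\gg\tau.\end{cases}
\label{eq:Kbound}
\end{equation}
The same bounds hold for $r\partial_rK$ at fixed $u$. They also hold for
angular derivatives, since a rotation of $\mathbf n$ can be transferred to the
smooth numerator in Eq.~(\ref{eq:K}). It follows that
\begin{equation}
\int_\lambda^\infty|K|\,\frac{dr}{r}=O(\epsilon^2L^2),
\label{eq:small}
\end{equation}
whereas $\Omega\int^\tau K\,dr$ is of order $F\Omega\tau\sim\epsilon$. So $K$
is small everywhere, but it can build up a phase over a distance $\tau$.

\subsection{The delay}

That distance is many wavelengths, and over it the waves obey geometric optics
on the averaged metric \cite{Isaacson}. Their phase is $m\psi(S)$, where $S$
solves the eikonal equation and reduces to the standard retarded time for
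$r\ll\tau$. Put $S=u-\Delta$. To first order in $\bar\gamma$ the eikonal
equation is
\begin{equation}
\partial_r\Delta\big|_u=\tfrac12\bar\gamma_{\mu\nu}k^\mu k^\nu .
\end{equation}
Since $k\cdot k'=-w$, Eqs.~(\ref{eq:K}) and (\ref{eq:slow}) give
\begin{equation}
\Delta=2M_B\ln\frac rb
+2\int_0^\infty\!dT\oint d^2n' f\,w\ln\Big(1+\frac{rw}{T}\Big).
\label{eq:Delta}
\end{equation}
The first term, with its arbitrary length $b$, is the usual logarithmic
deviation of the light cones. As usual, the retarded time in the arguments of
$M_B$ and $f$ is understood to be corrected for it. The second term vanishes
at $r=0$.

Let $r\to\infty$. The second logarithm becomes $\ln(r/b)+\ln(wb/T)$. The
limit can be taken under the integral, because $F(u-T)\ln T$ is integrable. By
Eq.~(\ref{eq:nomom}) the total coefficient of $\ln(r/b)$ is
$2M_B+2\int^uF\,du'=2M_{\rm ADM}$, a constant. Retarded time in the past frame
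is $U=t-r-2M_{\rm ADM}\ln(r/b)$ \cite{Blanchet87}. Hence at null infinity
\begin{equation}
S=U-2\int_0^\infty\!dT\oint d^2n' f(U-T,\mathbf n')\,w\ln\frac{wb}{T}.
\label{eq:S}
\end{equation}

By Eq.~(\ref{eq:nomom}) the term $w\ln(b/T)$ gives a delay that does not
depend on direction. We absorb it, with the angular average of the rest, in
the function $\psi(U)$. This moves $\psi$ by $O(\epsilon L)$, which is a 5PN
correction to the phasing, and changes $x$ by a relative amount
$O(\epsilon^2L)$.

For the anisotropic part we expand $4\pi f=\sum_\ell F_\ell P_\ell(z)$, where
only even $\ell$ occur. Differentiating
\begin{equation}
\int_{-1}^1(1-y)^sP_\ell(y)\,dy=\frac{2^{s+1}(-s)_\ell}{(s+1)_{\ell+1}}
\end{equation}
at $s=1$ shows that the moment of $w\ln w$ against $P_\ell$ is
$4(\ell-2)!/(\ell+2)!$ for $\ell\ge2$. The addition theorem then gives
$S=U-\alpha$, with
\begin{equation}
\alpha(U,z)=\sum_{\ell\ge2}\frac{4(\ell-2)!}{(\ell+2)!}\,P_\ell(z)
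\int_{-\infty}^UF_\ell\,dU'.
\label{eq:alpha}
\end{equation}
Our main result is that the oscillatory part of the waveform is
\begin{equation}
h(U,\theta,\phi)=h^{\rm std}\big(U-\alpha(U,z),\theta,\phi\big),
\label{eq:main}
\end{equation}
with an error of order $x^5\ln^2x$ relative to the dominant mode.

\subsection{The neglected terms}

To establish this error we go through the other ways in which the waves can
be affected.

{\it The source.} Radiation emitted less than a time $\lambda$ ago depends
only on the current state of the binary. It brings no factor of $\tau$, and
contributes at its order in $1/c$. The part of $K$ with $T>\lambda$ is smooth
near the origin. It has size $FL$, and its $n$th derivatives are
$O(F/\lambda^n)$. The constant part rescales lengths and times by $O(FL)$. The
gradient of $K_{00}$ vanishes at the origin by Eq.~(\ref{eq:nomom}). For
separation $d$, the remaining Coriolis and tidal accelerations are of order
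$F\Omega d/\lambda$ and $Fd/\lambda^2$. Both are $O(F)$ relative to the
orbital acceleration $\Omega^2d$. Being axisymmetric, $K$ exerts no secular
torque. The multipole moments therefore change by a relative amount
$O(\epsilon^2L)$. The same bound applies to the scattering of the waves by $K$
at $r\lesssim\lambda$.

{\it The rays.} The tangent to a ray is
$k^\mu+\partial^\mu\Delta-\bar\gamma^{\mu\nu}k_\nu$. In an orthonormal basis
on the unit sphere, with covariant derivative $D_A$, its direction changes at
the rate
\begin{equation}
\frac{d\theta_A}{dr}=\frac{D_A\Delta}{r^2}-\frac{K_{A\mu}k^\mu}{r}.
\end{equation}
After an exchange of the order of integration in the first term, the total
deflection is bounded by Eq.~(\ref{eq:small}), and so are its angular
derivatives. The amplitude is fixed by the area of a bundle of rays. That area
changes only through these derivatives and through $K_{AB}$. The polarization
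is parallel transported, and rotates at a rate set by
$\partial_{[A}K_{B]\mu}k^\mu=O(K/r)$. All these changes are
$O(\epsilon^2L^2)$. Corrections to geometric optics that involve $K$ carry a
further factor $1/(\Omega r)$.

{\it The rest of the averaged metric.} The remainder in Eq.~(\ref{eq:slow})
comes from averaged sources that fall off at least as fast as $F\lambda/r^3$.
These include the flux of angular momentum and the coupling of $K$ to the
mass. Their field is $O(F\lambda L/r)$. It acts like a change of order
$F\lambda L$ in the mass, and so has a relative effect $O(\epsilon^2L^2)$.
Terms of second order in the eikonal equation add phases of order
$\Omega F^2\tau\sim\epsilon^3$ and $\Omega MFL^2\sim x^{3/2}\epsilon^2L^2$.

{\it The oscillating fields.} The $1/r$ part of $\gamma_{\mu\nu}k^\mu k^\nu$
is the constant $4M_{\rm ADM}/r$. At linear order this follows from the gauge
condition. At quadratic order the large-$r$ limit of Eq.~(\ref{eq:K}), with
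the unaveraged flux, cancels the losses of energy and momentum. The
oscillating fields therefore build up no delay along a ray. Their integrals
over the past oscillate too. So the cubic terms with an oscillating
intermediate field keep their nominal 5PN order.

Each of these contributions is of 5PN order or higher, which establishes
Eq.~(\ref{eq:main}). The averaged flux changes only by
$\alpha\dot f\sim\dot\alpha f\sim\epsilon^2f$. The published $m=0$ modes are
therefore unaffected, and so is the energy balance through 4.5PN order.

\subsection{Consistency checks}

First, $D_AD_Bw$ is a pure trace, so
$D_{\langle A}D_{B\rangle}(w\ln w)=n'_{\langle A}n'_{B\rangle}/w$. Comparing
the large-$r$ limit of Eq.~(\ref{eq:K}) with Eq.~(\ref{eq:S}) gives
\begin{equation}
\lim_{r\to\infty}rK_{\langle AB\rangle}=2D_{\langle A}D_{B\rangle}\alpha .
\label{eq:memory}
\end{equation}
The left side is the memory \cite{Thorne}. The right side is the shear
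generated by the supertranslation $\alpha$ \cite{Sachs,SZ}. The wave fronts
$S={\rm const}$ thus reach null infinity with no memory shear, as they must if
they are the light cones of a source that retains no record of its past. This
fixes $\alpha$ independently of geometric optics, and matches the description
of memory distortion in Ref.~\cite{Spiers}.

Second, the field of energy $E$ emitted at time $u'$ along $k'$ is pure gauge
inside the future light cone of the emission \cite{TW}. It equals
$\partial_\mu\xi_\nu+\partial_\nu\xi_\mu$ with
$\xi^\mu=-2Ek'^\mu\ln(T+rw)$. By general covariance, later waves take their
standard form in the coordinates $x^\mu+\xi^\mu$. The retarded time of those
coordinates is $u-2Ew\ln(T+rw)$. Up to a translation, this reproduces the
integrand of Eq.~(\ref{eq:Delta}).

Third, the isotropic part of the same cubic interaction is already present in
the published modes. The ADM mass of a binary that came from infinite
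separation is $M$, but the tail factor $2\pi M_B\Omega$ is evaluated with
$M_B=M(1-\nu x/2)$. The difference is the hereditary integral $\int F\,du$. It
contributes $-\pi\nu x^{5/2}$ to $H_{22}$, and turns $55\pi\nu/21$ into the
published coefficient $34\pi\nu/21$. The anisotropic part, which is of the
same order, is what has been left out.

\subsection{The modes}

Write $\alpha=M\nu x\,a$, with $a=\sum a_\ell P_\ell(z)$. At leading order
\begin{equation}
\frac{4\pi f}{F}=W(z)\equiv\tfrac{5}{16}(1+6z^2+z^4)
=1+\tfrac{10}{7}P_2+\tfrac1{14}P_4 .
\label{eq:W}
\end{equation}
Equation~(\ref{eq:alpha}) then gives $a_2=5/42$ and $a_4=1/2520$, which is
Eq.~(\ref{eq:intro}). Higher orders follow from Eq.~(\ref{eq:memory}), which
reads
\begin{equation}
a_\ell=-4\left[\frac{(2\ell+1)(\ell-2)!}{5\,(\ell+2)!}\right]^{1/2}H_{\ell0}
\end{equation}
in the convention $H_{20}=-5/(14\sqrt6)+O(x)$ of Ref.~\cite{Henry}. The known
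memory modes \cite{Favata} give, up to $O(x^2)$,
\begin{align}
a_2&=\tfrac5{42}\left[1+\left(-\tfrac{4075}{4032}
 +\tfrac{67}{48}\nu\right)x\right],\nonumber\\
a_4&=\tfrac1{2520}\left[1+\left(-\tfrac{180101}{29568}
 +\tfrac{27227}{1056}\nu\right)x\right],\nonumber\\
a_6&=-\tfrac{839-3612\nu}{29804544}\,x .
\label{eq:a}
\end{align}
The same values result from inserting the flux of Eq.~(\ref{eq:p}) in
Eq.~(\ref{eq:alpha}). There is no $x^{3/2}$ term, because the tail cancels in
$F_\ell/F$.

We now expand Eq.~(\ref{eq:main}) in $\alpha$. The terms in
$\Omega^2\alpha^2$ and $\alpha\dot x/x$ are of 5PN order. The $m$th harmonic
is therefore multiplied by $1+im\Omega\alpha$, and the corrections to the
modes obey
\begin{equation}
\sum_\ell B_{\ell m}\,\delta\hat H_{\ell m}\,J_{\ell m}(z)
=im\nu x^{5/2}\,a(z)\,p_m(z).
\label{eq:poly}
\end{equation}
This holds through 4.5PN order. At each order it is an identity between
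polynomials in $z$. Inserting Eqs.~(\ref{eq:p}) and (\ref{eq:a}) gives
\begin{align}
\delta\hat H_{\ell2}&=i\nu x^{5/2}\left[c_{\ell2}\big(1+2\pi x^{3/2}\big)
 +(d_\ell+e_\ell\nu)\,x\right],\nonumber\\
\delta\hat H_{\ell m}&=i\nu x^3\,c_{\ell m}\qquad(m=1,3),\nonumber\\
\delta\hat H_{\ell4}&=i\nu(1-3\nu)\,x^{7/2}\,c_{\ell4},
\label{eq:dH}
\end{align}
with the coefficients in Tables~\ref{tab:two} and~\ref{tab:other}. The
remainders are $O(x^4)$ for odd $m$ and $O(x^{9/2})$ for even $m$. No other
mode is corrected at these orders.

For example, the $z^4$ terms for $m=2$ at leading order give
$\frac{2}{1485}\cdot\frac{495}{16}\,c_{62}=\frac{2}{576}$, so $c_{62}=1/12$.
The remaining entries follow in the same way, or from the three-term
recurrence of the Jacobi polynomials. A quick check on each set of entries is
to evaluate Eq.~(\ref{eq:poly}) at $z=\pm1$, where $a=43/360$ at leading order.
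The entries satisfy both conditions.

\begin{table*}
\caption{\label{tab:two}Coefficients in Eq.~(\ref{eq:dH}) for $m=2$.}
\begin{tabular}{||c|c|c|c|c|}
\hline
$\ell$ & $B_{\ell2}$ & $c_{\ell2}$ & $d_\ell$ & $e_\ell$\\
\hline
2 & $1$       & $10801/158760$ & $-12948217/60963840$ & $2276221/23950080$\\
3 & $1/3$     & $193/540$      & $-20179151/15966720$ & $107837/114048$\\
4 & $1/21$    & $237/220$      & $-30268349/9225216$  & $720061/549120$\\
5 & $2/135$   & $1/48$         & $1450829/903168$     & $-2010199/419328$\\
6 & $2/1485$  & $1/12$         & $246739/112896$      & $-25961/4032$\\
7 & $1/3003$  & $0$            & $17537/129024$       & $-509/1536$\\
8 & $1/45045$ & $0$            & $5335/43008$         & $5/512$\\
\hline
\end{tabular}
\end{table*}

\begin{table*}
\caption{\label{tab:other}Coefficients in Eq.~(\ref{eq:dH}) for $m=1,3,4$.}
\begin{tabular}{||c|c|c|c|c|c|c|}
\hline
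$\ell$ & $B_{\ell1}$ & $c_{\ell1}$ & $B_{\ell3}$ & $c_{\ell3}$
 & $B_{\ell4}$ & $c_{\ell4}$\\
\hline
2 & $1$        & $-901/60480$  &            &            &           & \\
3 & $1/16$     & $11293/23760$ & $1$        & $-1/7920$  &           & \\
4 & $3/280$    & $1319/528$    & $3/10$     & $565/1584$ & $1$       & $-893/12870$\\
5 & $1/1920$   & $1037/234$    & $1/20$     & $335/351$  & $4/15$    & $389/1092$\\
6 & $1/13860$  & $5/6$         & $27/1540$  & $1/81$     & $8/165$   & $25/28$\\
7 & $1/384384$ & $2$           & $81/40040$ & $10/243$   & $8/455$   & $5/576$\\
8 &            &               &            &            & $16/6825$ & $5/192$\\
\hline
\end{tabular}
\end{table*}

\section{Comparison}
\label{sec:comparison}

\subsection{Phase and frequency}

The corrections begin as imaginary terms, so they first show up in the phases
of the modes. The imaginary parts of the 2.5PN coefficients change as follows:
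\begin{align}
\hat H_{32}:&\quad -3+\tfrac{66}{5}\nu\ \to\ -3+\tfrac{7321}{540}\nu,
 \nonumber\\
\hat H_{42}:&\quad -\tfrac{21}{5}+\tfrac{84}{5}\nu\ \to\
 -\tfrac{21}{5}+\tfrac{3933}{220}\nu,\nonumber\\
\hat H_{52}:&\quad 0\ \to\ \tfrac1{48}\nu,\nonumber\\
\hat H_{62}:&\quad 0\ \to\ \tfrac1{12}\nu .
\label{eq:changes}
\end{align}
The change in $\hat H_{22}$ can be absorbed in $\psi$. These changes cannot,
because $\psi$ cancels in the ratios $h_{\ell2}/h_{22}$.

Relative to their own leading terms, the $(3,2)$ and $(4,2)$ modes are
corrected at 1.5PN order. The $(5,2)$ and $(6,2)$ modes begin at order $x^2$,
so they are corrected at relative order 0.5PN, earlier than by any standard
term. The same is true of the modes $(7,2)$, $(8,2)$, $(6,1)$, $(7,1)$,
$(6,3)$, $(7,3)$, $(7,4)$ and $(8,4)$.

Table~\ref{tab:phase} gives the shifts for equal masses at the two ends of
the range studied in Ref.~\cite{Hannam}. For $\ell\le4$ the next-order factor
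is modest. For $\ell=5$ and $6$ it is large, and the numbers indicate only the
order of magnitude.

\begin{table}
\caption{\label{tab:phase}Phase shifts of the $m=2$ modes for $\nu=1/4$. The
last two columns give the leading term in radians at $M\omega=0.0455$
($x=0.080$) and $M\omega=0.1$ ($x=0.136$).}
\begin{tabular}{||c|l|c|c|}
\hline
$\ell$ & ${\rm Im}(\delta H_{\ell2}/H_{\ell2})$ & $0.0455$ & $0.1$\\
\hline
2 & $0.0170\,x^{5/2}(1-0.55x)$ & $3\times10^{-5}$ & $1\times10^{-4}$\\
3 & $0.357\,x^{3/2}(1-1.34x)$  & 0.008 & 0.018\\
4 & $1.077\,x^{3/2}(1+1.17x)$  & 0.025 & 0.054\\
5 & $0.083\,x^{1/2}(1+23.2x)$  & 0.024 & 0.031\\
6 & $0.333\,x^{1/2}(1+12.6x)$  & 0.094 & 0.123\\
\hline
\end{tabular}
\end{table}

\subsection{Amplitude}

A correction in quadrature changes the modulus at second order. For the
$(6,2)$ mode this gives the factor
\begin{equation}
1+\frac{\nu^2x}{288\,(1-5\nu+5\nu^2)^2}+O(x^2),
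\end{equation}
which is $1+x/18$ for equal masses. So even the 1PN coefficient of
$|h_{62}|$ differs from its published value.

We turn to the quantity compared in Ref.~\cite{Hannam}, the amplitude
$A(\omega)$ of $\Psi_{4,22}$ as a function of its own frequency. Through
4.5PN order $\delta H_{22}/H_{22}$ is imaginary. Indeed, the imaginary parts
of $p_2$ begin at $x^{5/2}$, and Eq.~(\ref{eq:poly}) multiplies them by a
further $ix^{5/2}$. Hence $A(\omega)$ is unchanged through 4.5PN order.

The first change can be found without knowing the rest of the 5PN waveform.
Fix a time $U_0$, and apply the constant supertranslation $\alpha(U_0,z)$,
which removes the memory at that time. Let $A_0$ be the amplitude in this
frame. Near $U_0$ the two waveforms are related exactly by
$U\to U-\alpha(U_0,z)$, and the waveform in the new frame is $h^{\rm std}$
through 4.5PN order.

Write $\langle\ell|a|\ell'\rangle$ for the matrix elements of $a$ between the
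$m=2$ harmonics. The mean $\langle2|a|2\rangle$ is a constant time shift and
does not affect $A(\omega)$. By Eq.~(\ref{eq:dH}),
$\langle2|a|\ell\rangle=N_{\ell2}c_{\ell2}/2$ at leading order, with
$N_{\ell2}^2=5/63$ and $5/3969$ for $\ell=3$ and $4$. The variance of $a$ is
\begin{equation}
\sigma^2=\tfrac14\sum_{\ell=3}^6N_{\ell2}^2c_{\ell2}^2=2.900\times10^{-3}.
\label{eq:sigma}
\end{equation}
Expanding $e^{2i\Omega\alpha}$ to second order and projecting on the $(2,2)$
mode gives
\begin{equation}
\ln\frac{A}{A_0}=-\nu x^{5/2}\!\sum_{\ell=3,4}\!N_{\ell2}^2c_{\ell2}\,
{\rm Im}\,\hat H_{\ell2}-2\sigma^2\nu^2x^5+O(x^6).
\end{equation}
The drift of the mode amplitudes during the delay, and the change in the
frequency, enter only at $O(x^6)$. With the standard imaginary parts on the
left of Eq.~(\ref{eq:changes}) we obtain
\begin{equation}
\frac{A}{A_0}=1+\left[\frac{809}{8910}\,\nu
-\Big(\frac{4955}{12474}+2\sigma^2\Big)\nu^2\right]x^5+O(x^6).
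\label{eq:five}
\end{equation}
For equal masses the bracket is $-0.0025$. Counting powers of $1/c$ would
assign these terms to 7.5PN and 10PN order. A calculation of the 5PN amplitude
in the past frame will have to include them.

\subsection{Comparison in other frames}

Matching procedures are free to adjust the BMS frame, so one may ask whether
the new terms can be fitted away. A constant supertranslation produces mode
mixing that grows as $x^{3/2}$. The mixing in Eq.~(\ref{eq:dH}) grows as
$x^{5/2}$, so the two can cancel at only one frequency.

To quantify this, define the error over a range $x_1\le x\le x_2$ by
\begin{equation}
\mathcal E^2=\frac{\int dU\oint|\Psi_4-\Psi_4^{\rm std}|^2\,d^2n}
{\int dU\oint|\Psi_4|^2\,d^2n}.
\end{equation}
Here the standard waveform is truncated at any order from 2.5PN to 4.5PN. We
allow an arbitrary slowly varying time shift $\chi(U)$, which removes any error
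in the PN phasing, and a constant supertranslation $\beta(\mathbf n)$. At
leading order the residual is the wave multiplied by
$\pm2i\Omega\,[M\nu x\,a-\beta-\chi]$.

Small tilts and boosts do not help. They are odd under reflection in the
orbital plane or under rotation by $\pi$ about the axis, whereas the residual
is even under both. Changes in $M$ and $\nu$ rescale the leading modes by real
factors, which is in quadrature with the residual.

The weight $|\Psi_4|^2dU\,d^2n$ is proportional to $x^3dx\,W(z)\,d^2n$, and
$\Omega^2\propto x^3$. We must therefore approximate the product $x\,a(z)$ by
a function of $x$ plus a function of $\mathbf n$, in the product measure
$x^6dx\,W\,d^2n$. The best choice subtracts the mean from each factor and
leaves $(x-\bar x)(a-\bar a)$. The variance of $a$ with weight $W$ is
$\sigma^2$. With $I_n=\int_{x_1}^{x_2}x^ndx$ we find
\begin{equation}
\mathcal E_{\min}^2=4\sigma^2\nu^2\,\frac{I_8-I_7^2/I_6}{I_3}
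\left[1+O(x_2^{1/2})\right].
\label{eq:floor}
\end{equation}
For a long inspiral, $x_1\ll x_2$, this becomes
\begin{equation}
\mathcal E_{\min}\simeq\frac{\sigma}{6}\,\nu x_2^{5/2}
=0.0090\,\nu x_2^{5/2}.
\end{equation}
Adding standard terms of higher order does not lower this floor. Adding
Eq.~(\ref{eq:dH}) to the 3.5PN modes reduces the error to $O(x_2^4)$, up to
logarithms.

For equal masses over the range of Ref.~\cite{Hannam}, the leading term of
Eq.~(\ref{eq:floor}) is $\mathcal E_{\min}=1.4\times10^{-5}$. If the frame is
fixed to be the past frame and only $\chi$ is adjusted, the term in $I_7$ is
absent and the error is $1.3\times10^{-4}$.

\section{Discussion}

The standard PN waveform of a circular binary omits the delay of each wave by
the radiation that preceded it. We have derived this delay for any mass ratio,
Eqs.~(\ref{eq:alpha}) and (\ref{eq:main}), and shown that it enters at 2.5PN
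order. That is the order of the most accurate amplitude used in
Ref.~\cite{Hannam}, and a full PN order below the one used today.
Equation~(\ref{eq:dH}) completes all oscillatory modes through 3.5PN order,
and the $(2,2)$ mode through 4PN order. The other 4PN modes still require
their standard terms, which we have not computed.

The gain is in the order of the agreement and in the subdominant modes. It is
not a reduction of the $(2,2)$ disagreements reported in Ref.~\cite{Hannam}.
The 4.5PN phasing and the 4PN modulus of that mode \cite{BFHLT} are free of
the effect, which explains why comparisons of a single mode could not reveal
it. In the total signal the correction is of order $10^{-4}$ in the late
inspiral, where ordinary truncation errors are larger. Because it is of lower
PN order, it dominates the error of the 3.5PN amplitudes at sufficiently early
times.

The most direct numerical test would be the phase of $h_{42}/h_{22}$ or
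$h_{32}/h_{22}$ in a long simulation, extracted at null infinity and mapped to
the past frame. Extraction at small radii is not suitable. In harmonic
coordinates the second term of Eq.~(\ref{eq:Delta}) is only $O(FrL)$ for
$r\ll\tau$, so most of the delay is acquired at $r\sim\tau$. In the range of
Ref.~\cite{Hannam}, $\tau$ runs from about $1900M$ down to $230M$, well beyond
their largest extraction radius of $90M$.

Equation~(\ref{eq:main}) is simple to add to any model that includes memory,
since by Eq.~(\ref{eq:memory}) the memory determines $\alpha$. We expect the
same to be true of spinning and eccentric binaries. In those cases
Eq.~(\ref{eq:nomom}) can fail, and the motion of the center of mass must be
treated as well.

\end{document}
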